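\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemme}[theo]{Lemma}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\dv{\operatorname{div}}

\title{Optimal interior regularity of the gradient for the viscosity and weak solutions of the pseudo $p$-Laplacian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p>2$ and let $u$ solve $\sum_{i=1}^N\partial_i(|\partial_iu|^{p-2}\partial_iu)=(p-1)f$. For bounded $f$, $u$ is known to be locally Lipschitz. We prove that in the plane $Du$ has the modulus of continuity $(t\log\frac1t)^{1/(p-1)}$, and that this modulus is optimal. For $f\in L^q$, $N<q<\infty$, we obtain the optimal H\"older exponent $\frac{1-N/q}{p-1}$ for $Du$. This holds without restriction in the plane, and in every dimension when $p-2$ and $q(p-2)^2|\log(p-2)|$ are small. For bounded $f$ this determines, in every dimension, the best exponent to first order at $p=2$.
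\end{abstract}

\section{Introduction}

We look for the best modulus of continuity of the gradient of the solutions of
\begin{equation}\label{eq1}
\sum_{i=1}^N\partial_i(|\partial_iu|^{p-2}\partial_iu)=(p-1)f,\qquad p>2,\quad N\ge2 .
\end{equation}
This is the pseudo $p$-Laplace, or orthotropic, equation. Its weak solutions are the local minimizers of
$$\frac1p\int\sum_{i=1}^N|\partial_iu|^p+(p-1)\int fu .$$
Ellipticity is lost as soon as one partial derivative vanishes, and the gradient need not be small at such a point.

\medskip
Gradient bounds go back to Uraltseva and Urdaletova \cite{UU}. They were proved for right hand sides with some Sobolev regularity by Bousquet, Brasco and Julin \cite{BBJ} and by Bousquet, Brasco, Leone and Verde \cite{BBLV}. Our starting point is the theorem of Demengel \cite[Theorem 1.2]{D}:

{\em If $u$ is a bounded viscosity (respectively weak) solution of (\ref{eq1}) in $B_1$, with $f\in\mathcal C(\overline{B_1})$ (respectively $f\in L^\infty(B_1)$), then ${\rm Lip}_{B_r}u\le C(p,N,r)(|u|_\infty+|f|_\infty^{1/(p-1)})$ for all $r<1$.}

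Demengel asked whether solutions are $\mathcal C^{1,\beta}$, and whether $f\in L^q$, $q>N$, can be allowed. The first question has been much studied for $f=0$. In the plane, Bousquet and Brasco \cite{BB} proved $\mathcal C^1$ regularity, and observed that the solution $|x_1|^{p/(p-1)}-|x_2|^{p/(p-1)}$ forces $\beta\le\frac1{p-1}$. Lindqvist and Ricciotti \cite{LR} gave a logarithmic modulus, Miao and Xiao \cite{MX} a H\"older modulus, and Katgi \cite{K} reached the exponent $\frac1{p-1}$. For $N\ge3$, H\"older continuity of the gradient, with an unspecified exponent, is proved by Guan, Liang, Wang and Zhou \cite{GLWZ}; see also \cite{X1}.

\medskip
Here we obtain optimal estimates in the presence of a right hand side. In the plane, the hypotheses of Demengel's theorem give the following conclusion.

\begin{theo}\label{thlog}
Let $N=2$, $p>2$ and $r<1$. Let $u$ be a bounded viscosity (respectively weak) solution of (\ref{eq1}) in $B_1$, with $f\in\mathcal C(\overline{B_1})$ (respectively $f\in L^\infty(B_1)$). Then $u$ is $\mathcal C^1$, and for $x\ne y$ in $B_r$
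$$|Du(x)-Du(y)|\le C(p,r)\Big(|u|_\infty+|f|_\infty^{\frac1{p-1}}\Big)\Big(|x-y|\log\frac4{|x-y|}\Big)^{\frac1{p-1}} .$$
\end{theo}

This modulus is attained by a solution with bounded $f$. Moreover $\mathcal C^{1,1/(p-1)}$ regularity fails in every dimension $N\ge2$, even for continuous $f$. The usual $p$-Laplacian behaves differently: there is no logarithm, see \cite{ATU} for the plane and the preprint \cite{X2} for the general case.

\begin{theo}\label{thq}
For $N\ge3$ there are $c_N,C_N>0$ such that the following holds. Let $r<1$ and let $u$ be a bounded weak solution of (\ref{eq1}) in $B_1$ with $f\in L^q(B_1)$, or a bounded viscosity solution with $f\in\mathcal C(\overline{B_1})$. Then
$$|u|_{\mathcal C^{1,\alpha}(B_r)}\le C(N,p,q,r)\Big(|u|_\infty+|f|_{L^q(B_1)}^{\frac1{p-1}}\Big)$$
in each of the following cases:
\begin{enumerate}
\item $N=2$, $p>2$, $2<q<\infty$, and $\alpha=\frac{1-2/q}{p-1}$;
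\item $N\ge3$, $2<p<2+c_N$, $N<q\le\frac{c_N}{(p-2)^2|\log(p-2)|}$, and $\alpha=\frac{1-N/q}{p-1}$;
\item $N\ge3$, $2<p<2+c_N$, $q=\infty$, and $\alpha=\frac1{p-1}-C_N(p-2)^2|\log(p-2)|$.
\end{enumerate}
In the first two cases the exponent is optimal.
\end{theo}

By the third case, in every dimension the best exponent for bounded $f$, and also for $f=0$, is $1-(p-2)+O((p-2)^2|\log(p-2)|)$.

\medskip
We work on ellipsoids adapted to each partial derivative. Such scalings are also used in \cite{GLWZ,MX,X1}. For $f=0$ in the plane we use the nonlinear divided difference of Katgi \cite{K}, for which we give a short degree argument. Comparison with the case $f=0$ then treats $L^q$ data, as in \cite{LiL} for the usual $p$-Laplacian. Such a comparison loses a constant factor at each step, which is too much for Theorem \ref{thlog}. We avoid this loss by means of a conservation law, a singular entropy in the spirit of \cite{DKMO}. For $N\ge3$ we expand in $p-2$, as S.-C. Lee and T. Lee \cite{LeL} do for the usual $p$-Laplacian. The new point is that, to first order, the trace norm of the rescaled Hessian does not increase from one scale to the next.

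\medskip
One natural question is left open. For $N\ge3$ and $f=0$, are all solutions $\mathcal C^{1,1/(p-1)}$? We do not settle this for any $p>2$, and for $N\ge3$ we prove nothing when $p$ is far from $2$.

\medskip
Section 2 contains the scaling, the reduction to weak solutions, and the examples which show optimality. Theorem \ref{thq} is proved in Section 3, and is used in Section 4 to prove Theorem \ref{thlog}.

\section{Rescaled solutions and viscosity solutions}

\subsection{About the intrinsic scaling}

{\em Notations: $B_r$ is the open ball of radius $r$ centred at $0$, $p'=\frac p{p-1}$, $\eps=p-2$, $\phi(t)=\frac{|t|^{p-2}t}{p-1}$ and $V(t)=|t|^{\frac{p-2}2}t$. The function $V$ acts on vectors componentwise. A solution with $f=0$ is called homogeneous. We always assume that $N=2$, or that $\eps$ is small in terms of $N$; in particular $N(\frac12-\frac1p)<1$. The constants $c$, $C$, and those implied by $\lesssim$ and $\simeq$, depend on $N$, $p$ and the constants in the hypotheses. In Subsections 2.1, 3.1 and 3.3 they are uniform as $p\to2$.}

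\medskip
Equation (\ref{eq1}) reads $\sum_i\partial_i\phi(\partial_iu)=f$. We recall that
\begin{equation}\label{mono}
(\phi(s)-\phi(t))(s-t)\simeq|V(s)-V(t)|^2\simeq(|t|+|s-t|)^{p-2}|s-t|^2 .
\end{equation}
For $b\in\R$ and $E>0$, let $m(b,E)$ be the positive root of $(|b|+m)^{p-2}m^2=E$. Then
\begin{equation}\label{mm}
m(b,E)\le E^{1/p},\qquad t^{1/2}\le\frac{m(b,tE)}{m(b,E)}\le t^{1/p}\quad(0<t\le1).
\end{equation}
By (\ref{mono}), $|V(b')-V(b)|^2\lesssim E$ is equivalent to $|b'-b|\lesssim m(b,E)$, and it implies $m(b',E)\simeq m(b,E)$.

A {\em frame} is a quadruple $(x_0,b,E,\lambda)$ with $x_0,b\in\R^N$ and $E,\lambda>0$. We attach to it
$$m_i=m(b_i,E),\qquad c_i=\frac{b_i}{m_i},\qquad r_i=\frac E{\lambda m_i},$$
and the ellipsoid $Q=Q(x_0,b,E,\lambda)=x_0+{\rm diag}(r_i)B_1$. We write $sQ$ for its dilate about $x_0$. The ellipsoid increases with $E$, decreases with $\lambda$, and $r_i\ge E^{1/p'}/\lambda$. If $|V(b')-V(b)|^2\lesssim E$ and $t\le1$, the semi-axes $r_i'$ of a frame $(x_0',b',tE,\lambda')$ satisfy
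\begin{equation}\label{axes}
t^{1/p'}\frac\lambda{\lambda'}\lesssim\frac{r_i'}{r_i}\lesssim t^{1/2}\frac\lambda{\lambda'} .
\end{equation}

The {\em rescaled function} of $u$ in the frame is
$$w(y)=\frac\lambda E\big(u(x)-b\cdot(x-x_0)\big)+{\rm const},\qquad x=x_0+{\rm diag}(r_i)y .$$
One has $\partial_iw=(\partial_iu-b_i)/m_i$ and
\begin{equation}\label{resc}
\sum_i\partial_iG_{c_i}(\partial_iw)=\frac{f(x)}\lambda,\qquad G_c(t)=\int_0^t\Big(\frac{|c+s|}{1+|c|}\Big)^{p-2}ds .
\end{equation}
By (\ref{mono}), uniformly in $c$,
\begin{equation}\label{growth}
\min(t^2,|t|^p)\lesssim G_c(t)t\simeq\int_0^tG_c\lesssim\max(t^2,|t|^p),
\end{equation}
and $e(w):=\sum_iG_{c_i}(\partial_iw)\partial_iw\simeq E^{-1}|V(Du)-V(b)|^2$. For a given $q\in\,]N,\infty]$ we set
$$\mathcal E(u)=\frac1{E|Q|}\int_Q|V(Du)-V(b)|^2,\qquad \mathcal N=\frac{|f|_{L^q(Q)}}\lambda\Big(\frac{E^{1/p'}}\lambda\Big)^{-N/q}.$$
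The number $\mathcal N$ bounds the $L^q(B_1)$ norm of the right hand side of (\ref{resc}). The {\em replacement} of $u$ is the homogeneous solution $v\in u+W_0^{1,p}(Q)$.

\begin{lemme}\label{lemrep}
If $u\in W^{1,p}(Q)$ is a weak solution and $\mathcal E(u)\le K$, then $\mathcal E(v)\le C$ and
$$\frac1{E|Q|}\int_Q|V(Du)-V(Dv)|^2\le C\mathcal N .$$
\end{lemme}

\begin{proof}
The rescaled function $z$ of $v$ minimizes $\int_{B_1}\sum_i\int_0^{\partial_iz}G_{c_i}$ in $w+W_0^{1,p}(B_1)$. By (\ref{growth}), $\int e(z)\le C$, and $Dw$, $Dz$ are bounded in $L^2$. Test the difference of the two equations with $w-z$. By Sobolev's inequality the right hand side is at most $C\mathcal N|Dw-Dz|_{L^1}$, and we conclude by (\ref{mono}).
\end{proof}

\subsection{Viscosity solutions are weak solutions}

We follow the method of Julin and Juutinen \cite{JJ}. A bounded viscosity solution $u$ with continuous $f$ is locally Lipschitz by \cite{D}. Its sup-convolutions $u^\nu$ are semiconvex and locally equi-Lipschitz. Locally they satisfy $\sum_i|\partial_iu^\nu|^{p-2}\partial_{ii}u^\nu\ge f-o(1)$ almost everywhere.

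On lines parallel to $e_i$, the function $\phi(\partial_iu^\nu)+C_\nu x_i$ is nondecreasing. Hence the singular part of $\partial_i\phi(\partial_iu^\nu)$ is nonnegative, and the inequality holds in the sense of distributions. Since $Du^\nu\to Du$ wherever $u$ is differentiable, $u$ is a weak sub-solution. Inf-convolutions give the other inequality. From now on all solutions are weak solutions.

\subsection{Two examples}

Let $\varrho=\sum_i|x_i|^{p'}$ and $u=\varrho^{(1+\alpha)/p'}$, with $0<\alpha<\frac1{p-1}$. Then $\phi(\partial_iu)=C\varrho^{(\alpha(p-1)-1)/p'}x_i$, so $|f|\le C|x|^{\alpha(p-1)-1}$. Thus $f\in L^q$ whenever $\alpha>\frac{1-N/q}{p-1}$, while $u$ is no better than $\mathcal C^{1,\alpha}$. This proves the optimality asserted in Theorem \ref{thq}.

Now let $\varrho=|x_1|^{p'}+|x_2|^{p'}$, $U=|x_1|^{p'}-|x_2|^{p'}$, $\ell=\log(20/\varrho)$, $0<\beta\le1$, and $u=\ell^{\beta/(p-1)}U$. In $B_1$ one has
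$$\big(\phi(\partial_1u),\phi(\partial_2u)\big)=C(x_1h_-,-x_2h_+),\qquad h_\pm=\ell^\beta\Big(1\pm\frac{\beta U}{(p-1)\varrho\ell}\Big)^{p-1}.$$
The functions $h_--h_+$ and $x_i\partial_ih_\pm$ are continuous where $\varrho\ne0$, and they are $O(\ell^{\beta-1})$. So $f$ is bounded if $\beta=1$, and continuous if $\beta<1$. On the other hand $\partial_1u(te_1)\simeq(t|\log t|^\beta)^{1/(p-1)}$ as $t\to0^+$. This proves the assertions which follow Theorem \ref{thlog}.

\section{Proof of Theorem \ref{thq}}

\subsection{Material for the proofs}

\begin{defi}
A number $\gamma>0$ is admissible if there are $\theta\in\,]0,1[$ and $M$ with the following property. Let $v\in W^{1,p}(Q)$ be homogeneous, with $\mathcal E(v)\le2$ in a frame $(x_0,b,E,\lambda)$. Then there is $b'$, with $|V(b')-V(b)|^2\le ME$, such that the ellipsoid of the frame $(x_0,b',\theta E,\theta^{-\gamma}\lambda)$ lies in $Q$, and $\mathcal E(v)\le\frac12$ in this frame.
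\end{defi}

We set $\gamma_q=\frac N{p'(q-N)}$ and $\gamma_\infty=0$.

\begin{prop}\label{propit}
Let $\gamma\ge\gamma_q$ be admissible, and let $u\in W^{1,p}(Q)$ be a solution with $\mathcal E(u)\le K$ and $\mathcal N\le K$. Then $u\in\mathcal C^1(\frac34Q)$, and for $x\in\frac12Q$, $0<t\le1$ and all $i$,
\begin{equation}\label{dec}
\begin{aligned}
&|V(Du(x))-V(b)|^2\le CE,\\
&|\partial_iu-\partial_iu(x)|\le m(\partial_iu(x),tE)\quad\text{in }Q(x,Du(x),tE,Ct^{-\gamma}\lambda).
\end{aligned}
\end{equation}
In particular the rescaled function satisfies
\begin{equation}\label{hold}
|Dw|_{\mathcal C^{0,\alpha}(B_{1/2})}\le C,\qquad\alpha=\frac1{p-1+p\gamma}.
\end{equation}
Here $C$ depends only on $N,p,K,\gamma,\theta,M$.
\end{prop}

\begin{proof}
Call a frame {\em good} if $\mathcal E(u)\le1$ and $\mathcal N\le\delta$. In a good frame with $\delta$ small, the replacement has $\mathcal E(v)\le2$ by Lemma \ref{lemrep}. Consider the frame which admissibility provides for $v$. Its volume is comparable to $|Q|$ by (\ref{axes}), so $\mathcal E(u)^{1/2}\le2^{-1/2}+C\delta^{1/2}$ in it. The number $\mathcal N$ is multiplied by at most $\theta^{\gamma(1-N/q)-N/(qp')}\le1$. We fix $\delta$ so small that the new frame is good.

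Take now the frame of the statement, a point $x\in\frac34Q$, and $L\ge1$. By (\ref{mm}), the frame $(x,b,LE,4L^{1/p'}\lambda)$ has semi-axes between $\frac14L^{1/p-1/2}r_i$ and $\frac14r_i$. In this frame
$$\mathcal E(u)\le4^NKL^{N(\frac12-\frac1p)-1},\qquad\mathcal N\le KL^{-1/p'},$$
so it is good for a suitable $L=L(K)$. Starting from it we obtain good frames $(x,b^k,\theta^kLE,4L^{1/p'}\theta^{-k\gamma}\lambda)$, whose ellipsoids $Q_k$ shrink to $x$. The vectors $b^k$ converge to some $\bar b(x)$, and $|V(b^k)-V(\bar b(x))|^2\le C\theta^kE$.

The averages of $V(Du)$ over the boxes inscribed in $Q_k$ tend to $V(\bar b(x))$. By \cite{JMZ}, the averages of an $L^2$ function over axis-parallel boxes shrinking to a point converge to its value almost everywhere. Hence $\bar b=Du$ almost everywhere, and $|V(Du)-V(b)|^2\le CE$ almost everywhere in $\frac34Q$.

We apply this last bound to the $k$-th frame at $x$. It gives $|V(Du)-V(\bar b(x))|^2\le C\theta^kE$ almost everywhere in $\frac34Q_k$. So $Du$ is continuous. Taking $\theta^k$ comparable to a small multiple of $t$, we get (\ref{dec}) from (\ref{mono})--(\ref{axes}). In the variable $y$ it shows that $Dw$ oscillates by at most $Ct^{1/p}$ on balls of radius $ct^{1/p'+\gamma}$, which is (\ref{hold}).
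\end{proof}

We shall use the following converse.

\begin{lemme}\label{lemconv}
Let $\gamma\ge0$. Suppose that (\ref{dec}) holds at $x=x_0$ for all homogeneous solutions with $\mathcal E\le2$. Then every $\gamma'>\gamma$ is admissible.
\end{lemme}

\begin{proof}
Take $b'=Dv(x_0)$ and $t=c\theta$. For $c$ small, (\ref{dec}) gives $|V(Dv)-V(b')|^2\le\theta E/2$ in $Q(x_0,b',tE,Ct^{-\gamma}\lambda)$. For $\theta$ small, both this ellipsoid and $Q$ contain $Q(x_0,b',\theta E,\theta^{-\gamma'}\lambda)$.
\end{proof}

{\bf Claims.} {\em If $N=2$, every $\gamma>0$ is admissible. If $N\ge3$ and $\eps$ is small, every $\gamma>C(N)\eps^2|\log\eps|$ is admissible.}

\medskip
These claims imply Theorem \ref{thq}. Indeed, by homogeneity we may assume $|u|_\infty\le1$ and $|f|_{L^q}\le1$. For $x_0\in B_r$, the ellipsoid of the frame $(x_0,0,1,\frac2{1-r})$ is the ball of radius $\frac{1-r}2$. By Caccioppoli's inequality, $\mathcal E(u)$ and $\mathcal N$ are bounded in terms of $N,p,r$.

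If $q<\infty$ we apply (\ref{hold}) with $\gamma=\gamma_q$. This number is admissible because $\gamma_q\ge1/q$, and $\frac1{p-1+p\gamma_q}=\frac{1-N/q}{p-1}$. If $q=\infty$ we take $\gamma=2C(N)\eps^2|\log\eps|$ and use $\frac1{p-1+p\gamma}\ge\frac1{p-1}-p\gamma$.

\subsection{Proof of the claim in the case $N=2$}

Given two points, we write $[g]$ for the difference of the values of $g$ at these points. The next lemma is a scaled form of Katgi's estimate \cite[Proposition 3.1]{K}.

\begin{lemme}\label{lemtwo}
Let $v$ be homogeneous, with $|V(Dv)-V(b)|^2\le KE$ in $Q$. Let $z$ be its rescaled function, $\xi=Dz$ and $\sigma_i=G_{c_i}(\xi_i)$. Then for any two points of $B_{1/2}$
\begin{equation}\label{two}
[\sigma]\cdot[\xi]\le C\Big(\big|[y_1][\xi_1]-[y_2][\xi_2]\big|+\big|[y_1][\sigma_2]+[y_2][\sigma_1]\big|\Big).
\end{equation}
Moreover (\ref{dec}) holds for $v$ at $x=x_0$, with $\gamma=0$.
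\end{lemme}

\begin{proof}
Replace $\phi(t)$ by $\phi(t)+\nu t$ and keep the boundary values. The corresponding solutions tend to $v$ in $W^{1,p}(Q)$ as $\nu\to0$. They are $\mathcal C^2$, and their gradients are locally bounded and equicontinuous, uniformly in $\nu$ (\cite[Section 4]{LR}, \cite[Lemmas 2.1 and 5.1]{K}). So $v$ is $\mathcal C^1$. To prove (\ref{two}) we may therefore assume that, in $\overline{B_{3/4}}$, $z$ is $\mathcal C^2$, $|\xi|+|\sigma|\le C$, and $a_i=d\sigma_i/d\xi_i>0$.

For $(\psi,\mu)\in\R^2\setminus\{0\}$ let
$$Z(y)=y-(\psi\sigma_1+\mu\xi_2,\ -\psi\sigma_2+\mu\xi_1),\qquad B=\begin{pmatrix}\psi a_1&\mu\\ \mu&-\psi a_2\end{pmatrix}.$$
Then $\det B<0$ and $DZ=BH$, where $H=B^{-1}-D^2z$ is symmetric and $a_1H_{11}+a_2H_{22}=0$. Therefore
$$\det DZ=|\det B|\Big(\frac{a_1}{a_2}H_{11}^2+H_{12}^2\Big),$$
and $Z$ is quasiregular in $B_{3/4}$. A nonconstant quasiregular map has discrete fibres and positive local degree at each point \cite[Section 5.5]{AIM}.

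If $|\psi|+|\mu|\le c$, then $|Z(y)-y|<\frac18$. So $Z$ has degree one on $B_{3/4}$ over each point of $Z(B_{1/2})$, and it is injective in $B_{1/2}$. On the other hand, if $[\xi]\ne0$, the choice
$$\psi=\frac{[y_1][\xi_1]-[y_2][\xi_2]}{[\sigma]\cdot[\xi]},\qquad\mu=\frac{[y_1][\sigma_2]+[y_2][\sigma_1]}{[\sigma]\cdot[\xi]}$$
gives $[Z]=0$. Hence $|\psi|+|\mu|>c$, which is (\ref{two}).

We apply (\ref{two}) to $x_0$ and to a point $x\in\frac12Q$ with $[Dv]\ne0$. Let $E'$ be the least number such that $|[\partial_iv]|\le m_i':=m(\partial_iv(x_0),E')$ for $i=1,2$. By (\ref{mono}) and (\ref{mm}),
$$\sum_i[\phi(\partial_iv)][\partial_iv]\simeq E'\lesssim E,\qquad|[\phi(\partial_iv)]|\le\frac{E'}{m_i'},\qquad\frac{m_1m_2}E\lesssim\frac{m_1'm_2'}{E'} .$$
We have $[y_i]=\lambda m_i[x_i]/E$, $[\xi_i]=[\partial_iv]/m_i$ and $[\sigma_i]=m_i[\phi(\partial_iv)]/E$. So (\ref{two}) yields
$$E'\le C\lambda\big(m_1'|[x_1]|+m_2'|[x_2]|\big),$$
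and $x\notin Q(x_0,Dv(x_0),E',2C\lambda)$. Consequently $E'<tE$ whenever $x\in Q(x_0,Dv(x_0),tE,2C\lambda)$. This ellipsoid lies in $\frac12Q$ if $C$ is large, so (\ref{dec}) follows.
\end{proof}

It remains to replace the uniform bound by $\mathcal E(v)\le K$. Consider $W=E^{-1}|V(Dv)-V(b)|^2$ as a function of $y\in B_1$. Let $y_0$ maximize $(\frac34-|y|)^pW(y)$ in $\overline{B_{3/4}}$, and put $2d=\frac34-|y_0|$ and $W_0=W(y_0)$. We show that $d^pW_0\le C$; we may suppose $W_0\ge1$.

We have $W\le2^pW_0$ for $|y-y_0|<d$. Consider the frame centred at the point corresponding to $y_0$, with parameters $(b,W_0E,W_0^{1/p'}\lambda/d)$. In the variable $y$ its semi-axes lie between $dW_0^{1/p-1/2}$ and $d$. Lemma \ref{lemtwo} applies in this frame with the constant $2^p$. With $t$ small and fixed, it shows that $W\ge W_0/4$ on a set of measure at least $cd^2W_0^{2/p-1}$. As $\int W\le C$, we get $d^2W_0^{2/p}\le C$, as required.

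Hence $W\le C$ in $B_{1/2}$, and Lemma \ref{lemtwo} applies in $\frac12Q$. We have proved:
\begin{equation}\label{plane}
\begin{gathered}
\text{if $v$ is homogeneous and $\mathcal E(v)\le K$, then (\ref{two}) holds in $B_{1/4}$,}\\
\text{and (\ref{dec}) holds at $x_0$ with $\gamma=0$.}
\end{gathered}
\end{equation}
The claim follows from Lemma \ref{lemconv}.

\subsection{Proof of the claim in the case $N\ge3$}

Let $v$ be homogeneous, with $\mathcal E(v)\le2$ in a frame $(x_0,b,E,\lambda)$. Each of its rescaled functions satisfies
\begin{equation}\label{lap}
\Delta z=\sum_i\partial_i\big(\partial_iz-G_{c_i}(\partial_iz)\big).
\end{equation}
Put $X=\frac{|c+s|}{1+|c|}$. Then $X\le1+|s|$ and $|X^\eps-1|\le\eps|\log X|(1+|s|)^\eps$. Moreover $\int_{-t}^t(\log X)_-^2\,ds\le C(1+t)$ for $t>0$, uniformly in $c$. Therefore
\begin{equation}\label{Gid}
|G_c(t)-t|\le C\eps(1+|t|)^{1+1/N},\qquad|G_c(t)-t|_{\mathcal C^{0,1/2}([-1,1])}\le C\eps .
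\end{equation}

\medskip
{\bf Step 1: $\gamma=1$ is admissible, with $\theta$ and $M$ depending only on $N$.}
In the given frame, $Dz$ is bounded in $L^2$. We use (\ref{lap}), (\ref{Gid}) and the Calder\'on--Zygmund inequality. They show that $z$ differs from a harmonic function $h$ by $O(\eps)$ in $W^{1,\frac{2N}{N+1}}(B_1)$, hence in $L^p(B_1)$. Also $|Dh|+|D^2h|\le C$ in $B_{1/2}$.

Let $b_i'=b_i+m_i\partial_ih(0)$. In the frame $(x_0,b',\theta E,\lambda/\theta)$ the rescaled function is
$$\tilde z(y)=\theta^{-2}\big(z(Sy)-h(0)-Dh(0)\cdot Sy\big),$$
where $S$ is diagonal and $c\theta^2\le S_{ii}\le C\theta^{3/2}$ by (\ref{axes}). So $|\tilde z|_{L^p(B_2)}\le C\theta+C(\theta)\eps$.

Distinguishing whether $|s|\le|t|/2$ or not, we get $|G_c(t)s|\le\frac12G_c(t)t+C(s^2+|s|^p)$. Testing the equation with $\eta^p\tilde z$, where $\eta$ is a cut-off function, then gives
$$\int_{B_1}e(\tilde z)\le C\int_{B_2}\big(\tilde z^2+|\tilde z|^p\big).$$
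We choose $\theta$ small, then $\eps$ small, and Step 1 follows. In particular (\ref{hold}) holds with $\alpha=\frac14$ and a constant independent of $\eps$.

\medskip
{\bf Step 2: quadratic approximation.}
Let $0<\gamma\le\eps$, let $\rho\in\,]0,\frac18[$ be a constant fixed below, and let $\kappa=\rho^{-2\gamma}$. Denote by $z_k$ the rescaled function of $v$ in the frame
$$(x_0,Dv(x_0),\rho^{2k}E,\kappa^k\lambda_0).$$
Then $Dz_k(0)=0$. By Step 1, $\eta_0=|Dz_0|_{L^\infty(B_1)}$ is as small as we wish if $\lambda_0/\lambda$ is a large constant. We shall prove by induction that
\begin{equation}\label{ind}
|Dz_k|\le1\quad\text{in }B_1
\end{equation}
for all $k$, when $\gamma=C(N)\eps^2|\log\eps|$. This gives (\ref{dec}) at $x_0$, and the claim then follows from Lemma \ref{lemconv}. Assume (\ref{ind}) up to the index $k$.

Let $c_i^k$ and $m_i^k$ be the parameters of the $k$-th frame, and $t_i=m_i^{k+1}/m_i^k$. From the definition of $m$ we get, up to an additive constant,
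\begin{equation}\label{step}
z_{k+1}(y)=\kappa\rho^{-2}z_k(Sy),\qquad S=\frac\rho\kappa\,{\rm diag}\bigg(\Big(\frac{|c_i^k|+t_i}{|c_i^k|+1}\Big)^{\eps/2}\bigg)\le\frac\rho\kappa Id .
\end{equation}
Fix a radial $\chi\in\mathcal C_c^\infty(B_1)$ with integral $1$, and put
$$A_k=\int\chi\,D^2z_k,\qquad R_k=|Dz_k-A_ky|_{L^\infty(B_1)} ,$$
the first integral being taken in the sense of distributions. Note that $R_k\le C|Dz_k-Ay|_{L^\infty(B_1)}$ for every matrix $A$.

By Step 1 and (\ref{Gid}), the vector field on the right of (\ref{lap}) is $O(\eps)$ in $\mathcal C^{0,1/8}(B_{1/2})$. By Schauder's estimate there is a harmonic $h$ with $|Dz_k-Dh|\le C\eps$ in $B_{1/4}$. The harmonic field $Dh-A_ky$ is bounded by $R_k+C\eps$, and is $O(\eps)$ at the origin. Hence $|Dz_k-A'y|\le C\eps+CR_k|y|^2$ in $B_{1/8}$, for some matrix $A'$. By (\ref{step}),
$$R_{k+1}\le C\rho R_k+C\eps/\rho .$$
We fix $\rho=\rho(N)$ so that $C\rho\le\frac14$. From now on constants may depend on $\rho$, and
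\begin{equation}\label{rem}
R_j\le C4^{-j}\eta_0+C\eps\qquad(j\le k+1).
\end{equation}

\medskip
{\bf Step 3: computation of $A_{k+1}$.}
Let $\Pi$ be the diagonal matrix with $\Pi_{ii}=1$ if $|c_i^k|\le1$ and $\Pi_{ii}=0$ otherwise. Let
$$\tau_k=\sum_i\min\big(|c_i^k|,|c_i^k|^{-1}\big)^{1/2},\qquad\omega_k=\eps^2|\log\eps|+\eps\tau_k+\eps2^{-k},\qquad s=\eps|\log\rho| .$$
Since $|c_i^{k+1}|\ge\rho^{-2/p}|c_i^k|$, we have $\sum_k\tau_k\le C$. Put $\Gamma(t)=t\log|t|-t$. We expand (\ref{step}) and (\ref{resc}) in $\eps$, using $t_i=\rho+O(\eps)$. For $|t|\le1$ this gives
\begin{equation}\label{exp}
S=\frac\rho\kappa\Big(Id-\frac s2\Pi+O(\omega_k)\Big),\qquad G_{c_i^k}(t)-t=\eps\Pi_{ii}\Gamma(t)+O(\omega_k).
\end{equation}

Write $A=A_k$ and $\chi_\rho=\rho^{-N}\chi(\cdot/\rho)$. We have $A_{k+1}=\kappa\rho^{-2}S\bar AS$, where
$$\bar A=\int\chi(y)(D^2z_k)(Sy)\,dy=\int\chi_\rho D^2z_k+O(\eps R_k),$$
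because $S=\rho\,Id+O(\eps)$. The radial function $\chi_\rho-\chi$ has integral zero, so it equals $\Delta\Theta$ for some $\Theta\in\mathcal C_c^\infty(B_1)$. By (\ref{lap}), (\ref{exp}), (\ref{rem}) and the log-Lipschitz continuity of $\Gamma$,
\begin{align*}
\int(\chi_\rho-\chi)\partial_{jl}z_k&=\sum_i\int\big(G_{c_i^k}(\partial_iz_k)-\partial_iz_k\big)\partial_{ijl}\Theta\\
&=\eps\sum_i\Pi_{ii}\int\Gamma(Ae_i\cdot y)\,\partial_{ijl}\Theta+O(\omega_k).
\end{align*}
Let $a\ne0$ and $n=a/|a|$. Derivatives of $\Theta$ orthogonal to $n$ integrate to zero against a function of $a\cdot y$. Therefore
\begin{align*}
\int\Gamma(a\cdot y)\,\partial_{ijl}\Theta&=n_in_jn_l\int\Gamma(a\cdot y)\,\partial_n\Delta\Theta\\
&=-n_in_jn_l|a|\int\log|a\cdot y|\,(\chi_\rho-\chi)=|\log\rho|\,\frac{a_ia_ja_l}{|a|^2}.
\end{align*}
Let $\mathcal D$ be the diagonal matrix with $\mathcal D_{ii}=\Pi_{ii}A_{ii}/|Ae_i|^2$, and $\mathcal D_{ii}=0$ if $Ae_i=0$. We have shown that $\bar A=A+sA\mathcal DA+O(\omega_k)$. The columns of $A\mathcal D$ have norm at most $1$, so
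\begin{equation}\label{cong}
\kappa A_{k+1}=PA\,{}^tP+O(\omega_k),\qquad P=Id+\frac s2(A\mathcal D-\Pi).
\end{equation}

\medskip
{\bf Step 4: the trace norm.}
Let $|A|=(A^2)^{1/2}$ and $\|A\|_1={\rm tr}\,|A|$. Splitting $A$ into its positive and negative parts, we get
$$\|PA\,{}^tP\|_1\le{\rm tr}(P|A|\,{}^tP)=\|A\|_1+s\sum_i\Big(\mathcal D_{ii}(|A|A)_{ii}-\Pi_{ii}|A|_{ii}\Big)+O(\eps^2).$$
Every term of the sum is nonpositive, because $|(|A|A)_{ii}|\le(A^2)_{ii}=|Ae_i|^2$ and $|A_{ii}|\le|A|_{ii}$. By (\ref{cong}),
$$\|A_{k+1}\|_1\le\kappa^{-1}\|A_k\|_1+C\omega_k ,$$
and the same holds at the earlier indices. We sum these inequalities, using $1-\kappa^{-1}\simeq\gamma$ and (\ref{rem}):
$$|Dz_{k+1}|_{L^\infty(B_1)}\le\|A_{k+1}\|_1+R_{k+1}\le C\Big(\eta_0+\eps+\frac{\eps^2|\log\eps|}\gamma\Big).$$
This is at most $1$ if $\gamma=2C\eps^2|\log\eps|$ and $\eta_0$, $\eps$ are small. The induction is complete, and so is the proof of Theorem \ref{thq}.

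\section{Proof of Theorem \ref{thlog}}

\subsection{Material for the proof}

Let $N=2$. Approximate $f$ almost everywhere by smooth functions with the same bound, and solve the Dirichlet problems with data $u$ in a slightly smaller ball. The solutions converge to $u$ in $W^{1,p}$, hence in $\mathcal C^1_{loc}$ by Proposition \ref{propit}. So we may assume that $f$ is smooth. By Theorem \ref{thq} and a change of scale, it suffices to prove
\begin{equation}\label{goal}
|Du(x)-b|^{p-1}\le C|x|\log\frac2{|x|},\qquad b=Du(0),
\end{equation}
when $|Du|\le1$ and $|f|\le1$ in $B_1$.

For $k\ge0$ let $E_k=2^{-k}$, and let $\Lambda_k$ be the least $\lambda\ge2^p$ such that
$$|\partial_iu-b_i|\le m(b_i,E_k)\quad\text{in }Q(0,b,E_k,\lambda),\qquad i=1,2 .$$
These ellipses lie in $B_1$. Proposition \ref{propit} with $q=\infty$ gives, for every $\gamma>0$,
\begin{equation}\label{crude}
\Lambda_0\le C,\qquad\Lambda_{k+j}\le C(\gamma)2^{\gamma j}\Lambda_k\quad(j\ge0).
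\end{equation}

Take a frame $(0,b,E_k,\lambda)$ with $\lambda\ge\Lambda_k$. Let $w$ and $z$ be the rescaled functions of $u$ and of its replacement $v$. Both satisfy (\ref{hold}). By Lemma \ref{lemrep} and (\ref{mono}), $\int_{B_{1/2}}|Dw-Dz|^p\le C/\lambda$. Hence
\begin{equation}\label{close}
|Dw-Dz|_{L^\infty(B_{1/2})}\to0\quad\text{as }\lambda\to\infty,\text{ uniformly in $u$ and $k$.}
\end{equation}
Take $\lambda=\Lambda_k$ and apply (\ref{plane}) to $v$ with $t=2^{-j-1}$. For fixed $j$ and $\Lambda_k\to\infty$, (\ref{close}) and (\ref{mm}) give
$$|\partial_iu-b_i|\le\big(2^{-1/p}+o(1)\big)\,m(b_i,E_{k+j})\quad\text{in }Q(0,b,E_{k+j},C\Lambda_k),$$
where $C$ does not depend on $j$. So there is $\kappa_0=\kappa_0(p)\in\,]0,1[$ such that
\begin{equation}\label{schw}
\kappa_0\Lambda_{k+j}\le\Lambda_k\quad\text{for }0\le j\le J,\text{ if $\Lambda_k$ is large in terms of $J$ and $p$.}
\end{equation}

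{\bf Claim.} {\em Let $k_1\le k_2$. Suppose that for each $i$ either $|b_i|^p\le E_{k_2}$ or $|b_i|^p\ge E_{k_1}$, and that the first case occurs for at least one $i$. Then}
\begin{equation}\label{claim}
\Lambda_{k_2}\le C(\Lambda_{k_1}+k_2-k_1).
\end{equation}

We set $p_i=p$ in the first case and $p_i=2$ in the second. The claim will be proved by blow-up, and we first study the possible limits.

\subsection{The entire solutions}

Let $d_i=1-\frac1{p_i}$ and $d=d_1+d_2$, so that $d>1$. For a function $w$ we now write
$$\xi=Dw,\qquad\sigma_i=\frac{|\xi_i|^{p_i-2}\xi_i}{p_i-1},\qquad T_jw(y)=2^jw(2^{-jd_1}y_1,2^{-jd_2}y_2).$$
For two points $y,y'$ we put $\Omega(y,y')=[y_1][\xi_1]-[y_2][\xi_2]$, which is symmetric.

Let $C_0=C_0(p)$ be the constant which (\ref{plane}) gives in (\ref{two}) for the replacements above. For $0<\kappa<1$, let $\mathcal K(\kappa)$ be the set of $w\in\mathcal C^1(\R^2)$ such that $w(0)=0$, $Dw(0)=0$, $\dv\sigma=0$, and
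\begin{gather}
\max_i|\partial_iT_jw|_{L^\infty(B_1)}\le1\le\max_i|\partial_iT_jw|_{L^\infty(B_{1/\kappa})}\quad\text{for all }j\in\mathbb Z,\label{K1}\\
[\sigma]\cdot[\xi]\le C_0|\Omega(y,y')|\quad\text{for all }y,y'.\label{K2}
\end{gather}
This set is invariant under each $T_j$. It is compact in $\mathcal C^1_{loc}$, since the gradients are locally bounded by (\ref{K1}) and equicontinuous by (\ref{K2}).

\begin{lemme}\label{lemlim}
Consider a sequence of solutions $u$, of indices $k$, and of numbers $\lambda\to\infty$. Suppose that $|b_i|^p/E_k$ tends to $0$ if $p_i=p$, and to $\infty$ if $p_i=2$. Suppose that for each $j\in\mathbb Z$ one eventually has $\kappa\lambda\le\Lambda_{k+j}\le\lambda$. Then, along a subsequence, the rescaled functions in the frames $(0,b,E_k,\lambda)$ converge in $\mathcal C^1_{loc}$ to an element of $\mathcal K(\kappa)$.
\end{lemme}

\begin{proof}
Compactness follows from (\ref{hold}) in the frames of index $k+j$, $j<0$. Let $w$ be a limit. The parameters $|c_i|$ tend to $0$ or $\infty$. So $\dv\sigma=0$, and the rescaled functions of index $k+j$ tend to $T_jw$. The definition of $\Lambda_{k+j}$ gives (\ref{K1}).

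By (\ref{plane}) and (\ref{close}), each $T_jw$ satisfies (\ref{two}) in $B_{1/4}$. For two given points and $-j$ large, this reads
$$[\sigma]\cdot[\xi]\le C_0\Big(|\Omega|+2^{j(d-1)}\big|[y_1][\sigma_2]+[y_2][\sigma_1]\big|\Big).$$
Letting $j\to-\infty$ we obtain (\ref{K2}).
\end{proof}

\begin{lemme}\label{lemnon}
Let $w\in\mathcal K(\kappa)$. Then one of $\pm w$ is convex in $y_1$ and concave in $y_2$, and $Dw$ vanishes only at the origin.
\end{lemme}

\begin{proof}
By (\ref{K2}), $\Omega(y,y')=0$ only if $Dw(y)=Dw(y')$. We first show that $\Omega$ does not change sign.

Call $y$ {\em regular} if $Dw$ is a local homeomorphism near $y$. In that case $Dw(y')\ne Dw(y)$ for all $y'\ne y$. Otherwise $\Omega(\cdot,y')$ would take both signs on a small punctured disc about $y$, where it cannot vanish. So $\Omega(\cdot,y)$ has a strict constant sign on $\R^2\setminus\{y\}$. By symmetry this sign is the same for all regular points. Changing $w$ into $-w$ if necessary, we assume it is positive.

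Let $U$ be a connected open set without regular points. We check that $Dw$ is constant in $U$. Where $\xi_1\xi_2\ne0$ the equation is elliptic, so $w$ is smooth and $\det D^2w=0$ implies $D^2w=0$. Thus $Dw$ is locally constant on this part of $U$. Then $\xi_1\xi_2$ has countable range on $U$, and so is constant. If this constant is not zero we are done. If it is zero, then near a point where $Dw\ne0$ the function $w$ depends on one variable only, and is affine by the equation. So $Dw(U)$ is countable, hence a point.

Suppose now that $\Omega(y,y')<0$, and let $U$ be the component of $\{\Omega(\cdot,y')<0\}$ containing $y$. The gradient equals $Dw(y')$ on $\partial U\ne\emptyset$ but not in $U$. So $U$ contains a regular point, which contradicts the choice of sign. Hence $\Omega\ge0$, and $w$ is convex in $y_1$ and concave in $y_2$.

Assume next that $Dw(y)=0$ for some $y\ne0$. By convexity and concavity,
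$$0\le w(y_1,0)\le w(y)\le w(0,y_2)\le0 .$$
We may exchange the variables while changing the sign of $w$, and we may reflect; so we suppose $y_1>0$. Then $w$ and $\partial_1w$ vanish on $[0,y_1]\times\{0\}$, and so does $Dw$ by (\ref{K2}). Replacing $w$ by a limit of $T_jw$ as $j\to+\infty$, we may assume that $Dw=0$ on the whole half-axis.

Letting $t\to+\infty$ in $\Omega(\cdot,(t,0))\ge0$, we find $\partial_1w\le0$ everywhere. Fix $t>0$ and integrate the equation over $[0,R]\times[0,t]$. This gives
$$\int_0^R\sigma_2(s,t)\,ds\ge\int_0^t\sigma_1(0,s)\,ds .$$
Since $\sigma_2(s,t)\le0$ for $s\ge0$, we have $\partial_2w(R_n,t)\to0$ for some $R_n\to\infty$. By concavity, $w(R_n,t)\ge t\,\partial_2w(R_n,t)\to0$. But $w(\cdot,t)$ is nonpositive and nonincreasing on $[0,\infty[$, so it vanishes there. The same holds for $t<0$.

Thus $Dw=0$ for $y_1>0$. Now $\Omega(\cdot,(1,t))\ge0$ for all $t\in\R$ forces $\partial_2w\equiv0$. The equation then gives $w\equiv0$, which contradicts (\ref{K1}).
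\end{proof}

\subsection{A conserved flux}

Let $\varrho_i=|\xi_i|^{p_i}/p_i^2$ and $\varrho=\varrho_1+\varrho_2$. We consider functions $w\in\mathcal C^1$ with $|\xi_i|^{p_i/2-1}\xi_i\in W^{1,2}_{loc}$. By the usual difference quotient argument, this holds in $\mathcal K(\kappa)$. For the same reason $V(Du)\in W^{1,2}_{loc}$, since $f$ is smooth.

For such $w$, the functions $\sigma_i$ and $\varrho_i$ belong to $W^{1,2}_{loc}$, and almost everywhere
$$d_i\sigma_i\,\partial_i\varrho_i=\varrho_i\,\partial_i\sigma_i,\qquad d_1\sigma_1\,\partial_1\varrho_2=d_2\sigma_2\,\partial_2\varrho_1,\qquad\partial_2\sigma_1\,\partial_1\sigma_2\ge0 .$$
The first relation is the chain rule. The other two follow from $d\varrho_i/d\xi_i=d_i\sigma_i$ and $\partial_1\xi_2=\partial_2\xi_1$ on the open set $\{\xi_1\xi_2\ne0\}$, where $w\in W^{2,2}_{loc}$. Outside this set their terms vanish almost everywhere. Consequently, for $\Psi\in\mathcal C^1$,
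\begin{equation}\label{ent}
\dv\big(\Psi(\varrho)(d_1\sigma_1,-d_2\sigma_2)\big)=(d_1\Psi+\varrho_1\Psi')\partial_1\sigma_1-(d_2\Psi+\varrho_2\Psi')\partial_2\sigma_2 .
\end{equation}
We choose $\Psi=\varrho^{-d}$. Where $Dw\ne0$ we obtain
\begin{equation}\label{cons}
\dv\Sigma=\frac{d_1\varrho_2-d_2\varrho_1}{\varrho^{d+1}}\dv\sigma,\qquad\Sigma:=\varrho^{-d}(d_1\sigma_1,-d_2\sigma_2).
\end{equation}
Fix $\zeta\in\mathcal C_c^\infty(B_1)$, nonnegative and equal to $1$ near $0$. When $Dw\ne0$ on the support of $D\zeta$, we define
$$\mathcal F(w)=-\int\Sigma\cdot D\zeta .$$
By a change of variables, $\mathcal F(T_1w)$ is given by the same integral with $\zeta$ replaced by $\tilde\zeta(y)=\zeta(2^{d_1}y_1,2^{d_2}y_2)$. For $w\in\mathcal K(\kappa)$, (\ref{cons}) and Lemma \ref{lemnon} show that $\mathcal F(w)$ does not depend on $\zeta$. Hence
\begin{equation}\label{dil}
\mathcal F\big(a\,w(\cdot/a)\big)=a\,\mathcal F(w)\qquad(a>0,\ w\in\mathcal K(\kappa)).
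\end{equation}

\begin{lemme}\label{lemflux}
There is $C_1=C_1(p)\ge1$ such that $C_1^{-1}\le|\mathcal F|\le C_1$ on $\mathcal K(\kappa_0)$.
\end{lemme}

\begin{proof}
By Lemma \ref{lemnon}, $\mathcal F$ is continuous on this compact set, so it suffices to show that it does not vanish. Let $\beta$ be smooth and nondecreasing, equal to $0$ near $0$, and equal to $1$ at the values taken by $\varrho$ on the support of $D\zeta$. By (\ref{ent}) with $\Psi=\beta(\varrho)\varrho^{-d}$,
$$\mathcal F(w)=\int\zeta\,\beta'(\varrho)\,\varrho^{1-d}\,\partial_1\sigma_1 .$$
By Lemma \ref{lemnon}, $\partial_1\sigma_1$ has a constant sign. If $\mathcal F(w)=0$, varying $\beta$ shows that $\partial_1\sigma_1=0$ near the origin. Then $\partial_1w=0$ on a segment of the first axis through $0$. By (\ref{K2}), $Dw=0$ on this segment, which contradicts Lemma \ref{lemnon}.
\end{proof}

\subsection{Proof of (\ref{claim})}

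Suppose that (\ref{claim}) fails along a sequence of solutions and of intervals $[k_1,k_2]$, with $(p_1,p_2)$ fixed. Shortening the intervals, we may assume that $L:=\Lambda_{k_2}$ is the maximum of $\Lambda_k$ on $[k_1,k_2]$, and that
$$\frac{\Lambda_{k_1}+k_2-k_1}L\to0 .$$
Let $\kappa=\kappa_0/(2C_1^2)$, and let $k^*$ be the last index of the interval with $\Lambda_{k^*}<\kappa L$. By (\ref{crude}), $\Lambda_k\to\infty$ uniformly on $[k^*,k_2]$. By (\ref{schw}), there are integers $J\to\infty$ such that $\kappa_0\Lambda_{k+j}\le\Lambda_k$ for $k\in[k^*,k_2]$ and $0\le j\le2J$. Since $\kappa<\kappa_0$, we get $k_2-k^*>2J$, and
\begin{equation}\label{ranges}
\begin{aligned}
\kappa L\le\Lambda_k&\le L&&\text{for }k^*<k\le k_2,\\
\kappa L\le\Lambda_k&\le\kappa L/\kappa_0&&\text{for }k^*<k\le k^*+2J,\\
\kappa_0L\le\Lambda_k&\le L&&\text{for }k_2-2J\le k\le k_2 .
\end{aligned}
\end{equation}
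Put $k'=k^*+J$ and $k''=k_2-J$.

We modify the rescaling slightly, to make it exactly compatible with $T_1$. If $p_i=p$, let $\hat b_i=0$ and $\hat m_i=E_k^{1/p}$. If $p_i=2$, let $\hat b_i=b_i$ and $\hat m_i=E_k^{1/2}|b_i|^{1-p/2}$. Set
$$w_k(y)=\frac L{E_k}\big(u(x)-u(0)-\hat b\cdot x\big),\qquad x_i=\frac{E_k}{L\hat m_i}\,y_i .$$
Then $w_{k+1}=T_1w_k$. Uniformly for $k\in[k',k'']$, we have $m(b_i,E_k)/\hat m_i\to1$ and $(b_i-\hat b_i)/\hat m_i\to0$. So by Lemma \ref{lemlim}, every sequence $w_k$ with $k\in[k',k'']$ has a subsequence converging to an element of $\mathcal K(\kappa)$.

By the third line of (\ref{ranges}), the limits of $w_{k''}$ lie in $\mathcal K(\kappa_0)$. For $w_{k'}$ we use the second line, and Lemma \ref{lemlim} with $\lambda=\kappa L/\kappa_0$. Its limits are of the form $a\,w(\cdot/a)$, with $w\in\mathcal K(\kappa_0)$ and $a=\kappa_0/\kappa=2C_1^2$. By Lemma \ref{lemflux} and (\ref{dil}),
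\begin{equation}\label{gap}
\limsup|\mathcal F(w_{k''})|\le C_1,\qquad\liminf|\mathcal F(w_{k'})|\ge2C_1 .
\end{equation}

We now show that $\mathcal F(w_k)$ is almost constant. We use Lemma \ref{lemnon} and the compactness of $\mathcal K(\kappa)$. Far enough in the sequence, and for all $k\in[k',k'']$, they give $|Dw_k|\le C$ in $B_2$, and $|Dw_k|\ge c$ on the supports of $D\zeta$ and of $\zeta-\tilde\zeta$.

The function $w_k$ satisfies $\dv\hat\sigma=f/L$. Here $\hat\sigma_i=\sigma_i$ if $p_i=p$, while for $p_i=2$
$$\hat\sigma_i=\int_0^{\xi_i}\Big|1+\frac{\hat m_i}{b_i}s\Big|^{p-2}ds,\qquad\frac{\hat m_i}{|b_i|}\le2^{-(k-k_1)/2}.$$
For a cut-off function $\varphi$ in $B_2$, two integrations by parts give
$$\int\varphi\sum_{i,j}\partial_i\hat\sigma_j\,\partial_j\hat\sigma_i=\int\varphi(\dv\hat\sigma)^2+2(\dv\hat\sigma)\,\hat\sigma\cdot D\varphi+D^2\varphi\,\hat\sigma\cdot\hat\sigma\le C .$$
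Since $\partial_2\hat\sigma_1\,\partial_1\hat\sigma_2\ge0$, each $\partial_i\hat\sigma_i$ is bounded in $L^2(B_1)$. Hence
$$|\dv\sigma|_{L^1(B_1)}\le C\big(L^{-1}+2^{-(k-k_1)/2}\big).$$
Testing (\ref{cons}) with $\tilde\zeta-\zeta$, we get the same bound for $|\mathcal F(w_{k+1})-\mathcal F(w_k)|$. Summing over $k$,
$$|\mathcal F(w_{k''})-\mathcal F(w_{k'})|\le C\Big(\frac{k_2-k_1}L+2^{-J/2}\Big)\to0 .$$
This contradicts (\ref{gap}), and (\ref{claim}) is proved.

\bigskip
{\bf Conclusion}

Suppose that $|b_2|\le|b_1|$. The indices with $E_k\ge|b_2|^p$ form at most two intervals to which the claim applies. With (\ref{crude}), this gives $\Lambda_k\le C(k+1)$ for these indices. For the later ones we use (\ref{crude}) with $\gamma=\frac{p-2}2$.

Let $\mu_k=m(b_2,E_k)$, so that $\mu_k\ge m(b_1,E_k)$. For all $k$ we have
$$\Lambda_k\le C(k+1)\max\Big(1,\frac{|b_2|^p}{E_k}\Big)^{\frac{p-2}2},\qquad\mu_k^p\le E_k\min\Big(1,\frac{E_k}{|b_2|^p}\Big)^{\frac{p-2}2}.$$
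So $Q(0,b,E_k,\Lambda_k)$ contains the ball of radius
$$\frac{E_k}{\Lambda_k\mu_k}\ge s_k:=\frac{\mu_k^{p-1}}{C(k+1)},$$
and $|Du-b|\le2\mu_k$ in $B_{s_k}$.

Since $s_0\ge c$, it suffices to prove (\ref{goal}) for $0<|x|<s_0$. Choose $k$ with $s_{k+1}\le|x|<s_k$. From $\mu_k\le2^{-k/p}$ we get $k+2\le C\log(2/|x|)$. From $\mu_k\le\sqrt2\,\mu_{k+1}$ we get
$$|Du(x)-b|^{p-1}\le C\mu_{k+1}^{p-1}\le C(k+2)|x|\le C|x|\log\frac2{|x|}.$$
This is (\ref{goal}), and Theorem \ref{thlog} is proved.

\end{document}
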